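# Rare events for randomly perturbed maps: a sharp annealed law and an exact criterion for the quenched law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aytaç, Freitas and Vaienti proved that, for a Lipschitz map with additive noise and decay of correlations against $L^1$, visits to shrinking balls are asymptotically Poisson after averaging over the noise. We prove this for every Borel map, with the optimal rate. We then give a necessary and sufficient condition for the law to hold without averaging. It holds almost surely for every volume-preserving map, and for every nondegenerate $C^{1+\alpha}$ map with positive top Lyapunov exponent. It fails when that exponent is negative. On the circle, when the stationary density is bounded below, it holds exactly when the exponent is positive or the map is an isometry. No mixing is assumed.

## 1. Results

### 1.1 Setting

Let $M=\mathbb T^d$, with Lebesgue measure $m$ and distance $|x-y|$. Let $f:M\to M$ be Borel. Let $(\omega_j)$ be i.i.d. with a density $g$ such that
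$$g\le G\ \text{ everywhere},\qquad g\ge g_0>0\ \text{ on some ball }B(w_0,2a).$$
This includes the noise of [AFV]. Put $f_w=f+w$, $X_0(x)=x$ and $X_j(x)=f_{\omega_j}(X_{j-1}(x))$. This is a Markov chain with kernel $P(x,\cdot)\le Gm$.

Fix any ergodic stationary measure $\mu$; necessarily $\mu\le Gm$. Let $M_\mu$ be its absorbing set of full $\mu$-measure (see §2.1). If $\mu\ge c_0m$ for some $c_0>0$, we take $M_\mu=M$.

A *target* is a Borel set $A$ with $p=\mu(A)>0$. Its hitting time is $\tau_A(x)=\min\{j\ge1:X_j(x)\in A\}$. Given times $0=t_0<\dots<t_k=T$, put $n=\lfloor T/p\rfloor$ and
$$N_A(x)=\big(\#\{j:\ X_j(x)\in A,\ t_{i-1}<jp\le t_i\}\big)_{1\le i\le k}.$$
Let $\Pi$ be the product of the Poisson laws with means $t_i-t_{i-1}$. For an initial law $\nu$ on $M_\mu$ and $\Phi:\mathbb N_0^k\to[0,1]$, define the following function of the noise:
$$\mathcal E(A,\Phi)=\int\Phi(N_A(x))\,d\nu(x)-\int\Phi\,d\Pi .$$

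Consider a family of shrinking targets.

- The *annealed* Poisson law means that $\mathbb E\,\mathcal E(A,\Phi)\to0$ for all times and all $\Phi$.
- The *quenched* Poisson law means that $\mathcal E(A,\Phi)\to0$, in probability or almost surely, for all times and all $\Phi$.
- The quenched *exponential* law is the special case $\nu(\tau_A>T/p)\to e^{-T}$. For $A=\{\varphi>u\}$ it is the extreme value law with extremal index $1$.

Rational times and indicators of singletons determine convergence of point processes. So the almost sure law says that, for almost every fixed noise sequence, the rare event point process converges to a standard Poisson process.

A target is *$c_0$-regular* if $\mu(A)\ge c_0m(A)$. A point $\zeta$ is *regular* if all small balls about it are $c_0$-regular for some $c_0>0$. By Lebesgue differentiation, $\mu$-almost every point is regular. Under the hypotheses of [AFV], every point is.

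### 1.2 Best previous results

**Annealed laws.** The main theorem of [AFV] gives the annealed law at every $\zeta$. It assumes that $f$ is Lipschitz, that $\mu\ge c_0m$, and that correlations decay against $L^1$. For piecewise expanding maps in dimension one, [AFV] also gives an error of order $p\log(1/p)$ for the first hitting time.

Araújo and Aytaç [AA] obtained the annealed law for transitive, almost everywhere continuous maps through Doeblin's condition. Approximations for visits of Harris chains to rare sets are also known in probability theory [Er, Gl].

**Quenched laws.** Exponential and (compound) Poisson laws are proved in [RSV, HRY, FFMV, AFGTV, AHV] and, in 2026, by Auer [Au]. These works allow more general driving processes than ours, but they assume quenched decay of correlations or a spectral gap for the transfer operator cocycle. For example, [Au] assumes stretched exponential quenched mixing of all orders, and sample measures with bounded densities.

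In related work, Goverse, Homburg and Lamb [GHL] classify the two-point motion of a class of noisy circle endomorphisms by the sign of the Lyapunov exponent. Lamb, Tenaglia and Turaev [LTT] construct random Young towers under nonuniform expansion.

### 1.3 New results

**Theorem 1.** There is $C=C(f,g,\mu)$ such that, for every $x\in M_\mu$, every target $A$ and all times,
$$d_{TV}\big(\operatorname{Law}N_A(x),\Pi\big)\le C(k+T)\,m(A).$$

Integrating in $x$ against $\mu$ or $\mu(\cdot\mid A)$ gives the extreme value, hitting time, return time and Poisson laws of [AFV], with no hypothesis on $f$ or on the shape of $A$. For regular targets the order $m(A)$ is optimal: for $T=p/2$, the probability of no visit is $1$ rather than $e^{-p/2}$.

Theorem 1 is close in spirit to the Markov chain literature. The main contribution is Theorems 2–5.

Let $x,y$ be independent samples from $\nu$, and drive $X_j=X_j(x)$ and $Y_j=X_j(y)$ by the same noise. Put
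$$c_T(A)=\sum_{j=1}^{n}\mathbb P(X_j\in A,\ Y_j\in A).$$

**Theorem 2 (exact criterion).** Let $f$ be Borel and let $\nu$ be any law on $M_\mu$, possibly random but independent of $(\omega_j)_{j\ge1}$. For $c_0$-regular targets,
$$\|\mathcal E(A,\Phi)\|_{L^2}\le \sqrt{c_T(A)}+C\sqrt{m(A)}.\tag{1}$$
Along any sequence of $c_0$-regular targets with $m(A)\to0$:

(a) the quenched Poisson law holds in probability if and only if $c_T(A)\to0$ for every $T$;

(b) the quenched exponential law holds in probability if and only if $\mathbb P(\tau_A(x)=\tau_A(y))\to0$.

The proofs of Theorems 1 and 2 use only that the maps are i.i.d. and that $P(x,\cdot)\le Gm$. They therefore also cover the non-additive perturbations of [AA].

**Theorem 3 (volume-preserving maps).** Let $f$ be any Borel map preserving $m$. Then $\mu=m$ is ergodic for the chain. If $\nu$ has bounded density, then for all times and all $\Phi$ there is $C$ such that, almost surely, for all small $r$,
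$$\sup_{\zeta\in M}|\mathcal E(B(\zeta,r),\Phi)|\le C\sqrt{r^d\log(1/r)} .$$
The exponent $d/2$ cannot be improved in this class.

This covers all centres simultaneously. It applies to the standard map at every parameter, to interval exchanges, and even to the identity, which has no quenched mixing at all.

For $f\in C^{1+\alpha}$, with $0<\alpha\le1$, let $J_{i,k}=Df(X_{k-1})\cdots Df(X_i)$. Let $\lambda=\lim\frac1n\log\|J_{0,n}\|$ be the top Lyapunov exponent of $\mu$. Our nondegeneracy condition is
$$\int_{\operatorname{supp}\mu}|\det Df|^{-s_0}\,dm<\infty\quad\text{for some }s_0>0.\tag{I}$$
It holds for local diffeomorphisms and for real-analytic maps with $\det Df\not\equiv0$. In particular, critical points are allowed.

The *sample measure* is $\mu_\omega=\lim_n(f_{\omega_0}\circ\dots\circ f_{\omega_{-n}})_*\mu$. This weak limit exists almost surely by martingale convergence, and its mean is $\mu$.

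**Theorem 4 (Lyapunov dichotomy).** Let $f\in C^{1+\alpha}$, let $\zeta$ be regular, and let $A=B(\zeta,r)$.

(a) Suppose $\lambda>0$ and (I) holds. Let $\nu$ have bounded density with respect to $\mu$, or let $\nu=\mu_\omega$. Then $\mathcal E(A,\Phi)=O(r^{\gamma})$ almost surely as $r\to0$, where $\gamma=\gamma(f,g,\mu)>0$.

(b) Suppose $\lambda<0$ and $\nu\ll\mu$ is deterministic. Then there is $q>0$ such that, for all $T>0$,
$$\liminf_{r\to0}\ \mathbb E\big|\nu(\tau_A>T/p)-e^{-T}\big|^2\ge q\,e^{-T}(1-e^{-T}).$$

Part (a) needs no invertibility, no irreducibility of the derivative cocycle, and no information on the other exponents.

For example, take $f=b\psi \bmod \mathbb Z^d$, where $\psi:M\to\mathbb R^d$ is analytic and $\det D\psi\not\equiv0$. Then $\lambda\ge\frac1d\int\log|\det Df|\,d\mu\ge\log b-C$, so (a) applies for all large $b$.

**Theorem 5 (the circle).** Let $d=1$ and $f\in C^{1+\alpha}$. Assume (I) and $\nu=\mu\ge c_0m$. If $\lambda>0$ or $f$ is an isometry, the quenched Poisson law holds almost surely at each $\zeta$. Otherwise it fails at every $\zeta$, even in probability.

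Failure occurs within the hypotheses of [AFV]. Take uniform noise on $(-\varepsilon,\varepsilon)$ and $f(x)=x+b\sin2\pi x$, with $0<b<\min(\varepsilon/2,1/(2\pi))$. A power of $P$ has density bounded below. This gives $\mu\ge c_0m$ and exponential decay of correlations against $L^1$. Since $f$ is a diffeomorphism, $\int|J_{0,n}|\,d\mu\le G$, so $\lambda\le0$ by Jensen's inequality.

When $d\ge2$, $\lambda=0$ and $f$ does not preserve volume, we give only the criterion of Theorem 2.

**Borrowed tools.** We use Lindeberg replacement, Gordin's martingale approximation, Athreya–Ney–Nummelin splitting [Nu], and Pesin-type local estimates. Studying quenched laws through two copies in one environment is a known device; see [ALS].

From now on, constants may depend on $f,g,\mu$. Except in Theorem 1 and Proposition 7, they may also depend on $c_0$, on the times, and on a density bound for $\nu$.

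## 2. A martingale representation

### 2.1 The Poisson equation

Since $P(x,\cdot)\le Gm$, Doeblin's theorem [Do, Ch. V, §5] applies. There are finitely many ergodic stationary measures, and at least one. Each such $\mu$ has an absorbing Borel set $M_\mu$ of full measure and a period $b\ge1$ such that $Q=b^{-1}\sum_{j<b}P^j$ satisfies
$$\sup_{x\in M_\mu}\|P^iQ(x,\cdot)-\mu\|_{TV}\le Ce^{-ci}.$$
If $\mu\ge c_0m$, every point enters $M_\mu$ in one step, so we may take $M_\mu=M$.

**Lemma 6.** For bounded $\varphi$ there is $v$ on $M_\mu$ with $v-Pv=\varphi-\mu(\varphi)$ and $\|v\|_\infty\le C\|\varphi\|_\infty$.

*Proof.* Take $v=\sum_{i\ge0}(P^iQ\varphi-\mu(\varphi))+b^{-1}\sum_{j<b}\sum_{i<j}P^i\varphi$. ∎

Ergodicity is automatic in [AFV] and in Theorem 3. Indeed, suppose $P1_S=1_S$ $m$-almost everywhere. The function $u(z)=\int1_S(z+w)g(w)\,dw$ is continuous, and $u\circ f=1_S$ almost everywhere. If $f$ is continuous, then $u\circ f$ is continuous and $\{0,1\}$-valued. If $f$ preserves $m$, the same is true of $u$. In both cases connectedness of $M$ makes $S$ trivial.

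For a Borel set $A$, apply Lemma 6 to $\varphi=P1_A\le Gm(A)$. This gives $\|v\|_\infty\le Cm(A)$. Put
$$\xi_j=1_A(X_j),\qquad D_j=\xi_j-p+v(X_j)-v(X_{j-1}).\tag{2}$$
For each $x\in M_\mu$, the $D_j$ are martingale differences for the noise filtration, and $|D_j-\xi_j|\le Cm(A)$. If $\nu$ is random, we include it in the initial $\sigma$-algebra.

Let $\nu_j=(X_j)_*\nu$. Then $\mathbb E\,\nu_j(A)^2=\mathbb P(X_j\in A,Y_j\in A)$. Integrate (2) against $\nu$ and sum over an interval $I$ of positive integers. Orthogonality and Minkowski's inequality give
$$\Big\|\sum_{j\in I}\nu_j(A)-|I|p\Big\|_{L^2}=\Big(\sum_{j\in I}\mathbb E\,\nu_j(A)^2\Big)^{1/2}+O\big(m(A)\sqrt{|I|}\big).\tag{3}$$

### 2.2 The representation

**Proposition 7.** Let $Z=\sum_{j=1}^n\nu_j(A)$. There are variables $\Delta_j\in[-1,1]$, depending only on $\xi_1,\dots,\xi_{j-1}$, such that almost surely
$$\mathcal E(A,\Phi)=\sum_{j=1}^n\int\Delta_jD_j\,d\nu+O\big(m(A)(k+T+Z)\big).\tag{4}$$
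The summands are martingale differences, bounded in absolute value by $\nu_j(A)+Cm(A)$.

*Proof.* Let $e_j$ be the $i$-th basis vector of $\mathbb Z^k$ when $t_{i-1}<jp\le t_i$. Put $K_j=\sum_{l\le j}\xi_le_l$. With i.i.d. Bernoulli$(p)$ variables $\eta_l$, define
$$\Phi_j(z)=\mathbb E\,\Phi\Big(z+\sum_{j<l\le n}\eta_le_l\Big),\qquad \Delta_j=\Phi_j(K_{j-1}+e_j)-\Phi_j(K_{j-1}).$$
We have $\Phi_{j-1}(z)=(1-p)\Phi_j(z)+p\Phi_j(z+e_j)$. Telescoping $\Phi_j(K_j)$ therefore gives
$$\Phi(N_A)-\Phi_0(0)=\sum_j\Delta_j(\xi_j-p)=\sum_j\Delta_jD_j+\sum_j\Delta_j\big(v(X_{j-1})-v(X_j)\big).$$

Since $\|\Phi_{j+1}-\Phi_j\|_\infty\le p$, we have $|\Delta_{j+1}-\Delta_j|\le2p$ whenever $\xi_j=0$ and $e_{j+1}=e_j$. Hence
$$\sum_{j<n}|\Delta_{j+1}-\Delta_j|\le2\Big(T+k-1+\sum_j\xi_j\Big).$$
Summation by parts bounds the sum involving $v$ by $2\|v\|_\infty(k+T+\sum_j\xi_j)$.

Finally, $d_{TV}(\mathrm{Bin}(l,p),\mathrm{Poi}(t))\le lp^2+|lp-t|$. Thus $|\Phi_0(0)-\int\Phi\,d\Pi|\le(T+k)p$. Integrate against $\nu$. ∎

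**Proof of Theorem 1.** Take $\nu=\delta_x$ and take expectations in (4). By (2), $\mathbb EZ\le T+C$. The resulting bound is uniform in $\Phi$. ∎

**Proof of Theorem 2.** Regularity gives $nm(A)\le C$. By (3),
$$\|Z-T\|_{L^2}=\sqrt{c_T(A)}+O\big(\sqrt{m(A)}\big).\tag{5}$$
Also $c_T(A)\le\mathbb EZ\le C$, so $\|Z\|_{L^2}\le C$. Now (4) and orthogonality give (1). This proves sufficiency in (a).

For necessity, take $k=1$. Given the past, $\xi_j=1$ has probability at most $Gm(A)$. So $N_A$ is stochastically dominated by a binomial variable of bounded mean. By Jensen's inequality,
$$\Big\|Z-\int\min(N_A,b)\,d\nu\Big\|_{L^2}\to0\quad\text{as }b\to\infty,$$
uniformly in $A$. For fixed $b$, the quenched law makes this integral converge in $L^2$ to $\mathbb E\min(\mathrm{Poi}(T),b)$. Hence $Z\to T$ in $L^2$, and (5) gives $c_T(A)\to0$.

For (b), take $k=1$ and $\Phi=1_{\{0\}}$. Then $\Delta_j\xi_j=-(1-p)^{n-j}1_{\{\tau_A=j\}}$. Thus (4) gives
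$$\|\nu(\tau_A>n)-e^{-T}\|_{L^2}=\Big(\sum_{j=1}^n(1-p)^{2(n-j)}\,\mathbb P(\tau_A(x)=\tau_A(y)=j)\Big)^{1/2}+O\big(\sqrt{m(A)}\big).\tag{6}$$
The weights lie between $(1-p)^{2n}\to e^{-2T}$ and $1$. So the left side tends to zero exactly when $\mathbb P(\tau_A(x)=\tau_A(y)\le n)\to0$. By Theorem 1, $\mathbb P(\tau_A(x)>n)\to e^{-T}$. Letting $T\to\infty$ proves (b). ∎

## 3. Proof of Theorem 3

Each $f_w$ preserves $m$, so $\nu_j\le Cm$ for every $j$ and every noise sequence. In (4), the increments and the remainder are therefore $O(p)$. Azuma's inequality gives
$$\mathbb P\big(|\mathcal E(A,\Phi)|>u+Cp\big)\le2e^{-cu^2/p}.\tag{7}$$

Let $\rho=2^{-l}$. Choose a net of mesh $\rho^{2d+1}$ in the set of pairs $(\zeta,r)\in M\times[\rho/2,\rho]$, with at most $e^{Cl}$ elements. Apply (7) with $u=C_1\sqrt{l\rho^d}$ and $C_1$ large. By Borel–Cantelli, almost surely the required bound holds on the whole net for all large $l$.

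Now let $A$ be any ball with radius in $[\rho/2,\rho]$, and let $A'$ be a nearest ball of the net. Then $m(A\triangle A')\le C\rho^{3d}$. For large $l$, it follows that $t_i/m(A)$ and $t_i/m(A')$ differ by less than $1$. Hence
$$\nu(N_A\ne N_{A'})\le C\big(\rho^{-d}\rho^{3d}+k\rho^d\big)\le C\rho^d .$$
This proves the uniform bound.

For sharpness, take $f=\mathrm{id}$, $g\equiv1$ and $\nu=m$. Put $b=(1-p)^2$ and $h(z)=m(A\cap(A+z))-p^2$, so that $\int h\,dm=0$. The partial sums of the noise are i.i.d. uniform, so
$$\operatorname{Var}m(\tau_A>n)=\int\big[(b+h)^n-b^n-nb^{n-1}h\big]\,dm .$$
The integrand is nonnegative by convexity. On $\{|z|<r\}$ it is at least $\binom n2b^{n-2}h^2\ge c$. So the variance is at least $cr^d$.

By (7), the fourth moment of $\mathcal E$ is $O(r^{2d})$. The Paley–Zygmund inequality then shows that $|\mathcal E|\ge cr^{d/2}$ with probability bounded below. ∎

## 4. Proof of Theorem 4(b)

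Let $\mathcal S$ be the event that $|X_j-Y_j|\to0$ exponentially fast. We first show that $q=\mathbb P(\mathcal S)>0$.

Since $\lambda<0$, there are $N$ and $\delta>0$ such that $\psi=\log(\|J_{0,N}\|+\delta)$ has negative mean under $\mu\times\mathbb P$. By uniform continuity of $Df$, there is $\eta>0$ such that
$$|X_N(x)-X_N(y)|\le e^{\psi(x,\omega)}|x-y|\quad\text{whenever }|x-y|\le\eta .$$

The skew product is ergodic because $\mu$ is. So, for almost every $(x,\omega)$, the Birkhoff averages of $\psi$ along at least one residue class modulo $N$ have a negative limit. Use the Lipschitz bound for the first few steps, and then iterate the last inequality along that class. This shows that the orbits of all points near $x$ approach the orbit of $x$ exponentially fast. Since $\nu\ll\mu$ and $\nu$-almost every $x$ lies in $\operatorname{supp}\nu$, we get $q>0$.

Next we claim that
$$\mathbb P\big(\mathcal S,\ \tau_A(x)\le n,\ \tau_A(x)\ne\tau_A(y)\big)\to0.\tag{8}$$
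On this event, exactly one of $X_j,Y_j$ lies in $A$ for some $j\le n$. For any fixed $\epsilon\in(0,1)$, one of the following must then occur.

- One of the two orbits visits $A$ at a time in $[1,\epsilon n]$. This has probability at most $C\epsilon$.
- Some $X_j$ with $1\le j\le n$ lies within $\epsilon r$ of $\partial A$. This has probability at most $C\epsilon$.
- $\mathcal S$ holds and $\sup_{j>\epsilon n}|X_j-Y_j|>\epsilon r$. This has probability tending to zero, because $n\asymp r^{-d}$.

Letting $\epsilon\to0$ proves (8).

By Theorem 1 and the Markov property, $p\,\tau_A(x)$ is asymptotically standard exponential and asymptotically independent of any fixed event in $\sigma(x,y,\omega_1,\dots,\omega_i)$. Such events approximate $\mathcal S$. By (8), the sum in (6) therefore has lower limit at least
$$q\int_0^Te^{-2(T-t)}e^{-t}\,dt=q\,e^{-T}(1-e^{-T}).\qquad∎$$

## 5. Regeneration

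In §§5–7 we assume (I) and $\lambda\ge0$. Unless stated otherwise, $X_0\sim\mu$.

Choose $z_0$ such that $\mathcal C=f^{-1}B(z_0,a)$ has positive $\mu$-measure. Let $\beta$ be normalized Lebesgue measure on $B(z_0+w_0,a)$. There is $\delta\in(0,1)$ with $P(x,\cdot)\ge\delta\beta$ for all $x\in\mathcal C$. Stationarity then gives $\beta\le C\mu$.

Realize the chain as follows. Whenever $X_{t-1}\in\mathcal C$, toss an independent coin with success probability $\delta$. On success, draw $X_t$ from $\beta$ and call $t$ a *regeneration time*. On failure, draw $X_t$ from $(P(X_{t-1},\cdot)-\delta\beta)/(1-\delta)$. The noise is recovered as $\omega_t=X_t-f(X_{t-1})$.

Let $\sigma_0<\sigma_1<\cdots$ be the regeneration times, and put $\sigma_{-1}=0$. *Block $l$* is $(X_t)_{\sigma_{l-1}\le t<\sigma_l}$, and its length is $\ell_l\ge1$. The blocks are independent, and those with $l\ge1$ are identically distributed.

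The lengths have exponential tails. Indeed, Lemma 6 gives $\sum_{j<i}P^j(x,\mathcal C)\ge i\mu(\mathcal C)-C$ on $M_\mu$. So, from any point of $M_\mu$, a regeneration occurs within a bounded time with probability bounded below.

Define
$$\theta(x)=\max\big(\|e^{-\lambda}Df(x)\|,\ \|e^{\lambda}Df(x)^{-1}\|\big)\ge1,\qquad \Gamma_l=\prod_{\sigma_{l-1}\le t<\sigma_l}\theta(X_t).$$
By (I), $b=G\int_{\operatorname{supp}\mu}\theta^{s_0}\,dm$ is finite, and $\mathbb E\prod_{t<i}\theta(X_t)^{s_0}\le b^i$. The Cauchy–Schwarz and Jensen inequalities give $\mathbb E\Gamma_0^s\le\sum_i\mathbb P(\sigma_0=i)^{1/2}b^{is/s_0}$ for $s\le s_0/2$. Later blocks start from $\beta\le C\mu$. Thus
$$\sup_l\mathbb E\,\Gamma_l^s<\infty\quad\text{for small }s>0.\tag{9}$$

Finally, put
$$\hat J_{i,k}=e^{-\lambda(k-i)}J_{i,k},\quad H_l=\hat J_{\sigma_{l-1},\sigma_l},\quad S_{j,l}=H_l\cdots H_{j+1},\quad W_l=\hat J_{0,\sigma_l}.$$
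The matrices $H_1,H_2,\dots$ are i.i.d. and invertible. Their top exponent is $0$, because $\sigma_l/l$ has a finite limit.

## 6. Proof of Theorem 4(a)

We show that two orbits are rarely close, with a polynomial bound, and then apply (1). The first step controls derivatives backwards from the final time.

**Lemma 8.** Fix $\epsilon>0$. Let $R_n(x,\omega)\in[1,\infty]$ be the least number such that, for all $0\le i\le k\le n$,
$$\|\hat J_{i,k}\|\le R_ne^{\epsilon(n-i)},\qquad \|\hat J_{0,i}\|\le R_ne^{\epsilon(n-i)}\|\hat J_{0,n}\|.$$
There are $s,C>0$ such that $\sum_{n=1}^N\mathbb ER_n^s\le CN$ for all $N$.

*Proof.* We use two results of Furstenberg and Kifer [FK, §3] on i.i.d. invertible matrices with $\log^+\|H^{\pm1}\|$ integrable.

1. If $V$ is an almost surely invariant subspace, the top exponent is the maximum of the top exponents on $V$ and on the quotient.
2. If no nonzero invariant subspace has a smaller top exponent, every fixed nonzero vector almost surely grows at the top rate.

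Let $V$ be an invariant subspace of maximal dimension on which the top exponent of $(H_l)_{l\ge1}$ is negative. We allow $V=0$. By (1.) and maximality, the quotient has top exponent $0$ and no nonzero invariant subspace with negative exponent. By (2.), every nonzero vector of the quotient has growth rate $0$.

Let $\pi$ be the orthogonal projection onto $V^\perp$, and put $\pi'=1-\pi$. Then $\pi S_{j,l}=\pi S_{j,l}\pi$.

*Step 1: moment bounds.* For unit $w\in V^\perp$, let $a_N(w)=\mathbb E\log|\pi S_{0,N}w|$. By (9) and uniform integrability, $a_N(w)/N\to0$ boundedly.

This convergence is uniform in $w$. Otherwise there are $N_i\to\infty$ and $w_i$ with $|a_{N_i}(w_i)|\ge cN_i$. Average the first $N_i$ laws of the projective chain started at $w_i$, and take a weak limit $\eta$. The chain is Feller and $a_1$ is continuous, so $\eta$ is stationary and $\int a_1\,d\eta\neq0$. But stationarity gives $\int a_1\,d\eta=N^{-1}\int a_N\,d\eta\to0$, a contradiction.

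Let $-3\chi<0$ be the top exponent on $V$. If $V=0$, take $\chi=1$ and omit all terms involving $V$. Put $\epsilon'=\min(\epsilon/6,\chi/2)$.

For a large fixed $N$, the variables $\log\|S_{0,N}\|$ and $-\log|\pi S_{0,N}w|$ have mean at most $\epsilon'N/2$, and $\log\|S_{0,N}|_V\|$ has mean at most $-2\chi N$. Each of these variables $U$ satisfies $|U|\le\sum_{l=1}^N\log\Gamma_l$. Hence $\log\mathbb Ee^{sU}\le s\,\mathbb EU+C_Ns^2$ for small $s$. Conditioning successively on groups of $N$ blocks gives, for all small $s$,
$$\mathbb E\|S_{j,l}\|^s+\sup_w\mathbb E|\pi S_{j,l}w|^{-s}\le Ce^{s\epsilon'(l-j)},\qquad \mathbb E\|S_{j,l}|_V\|^s\le Ce^{-s\chi(l-j)}.\tag{10}$$
Below we decrease $s$ finitely many times in order to apply Hölder's inequality.

*Step 2: comparison with the quotient.* Let $q_l=\|\pi W_l\|$. For $j\le l$ we have $q_l\ge q_j|\pi S_{j,l}w|$, where the unit vector $w\in V^\perp$ is determined by blocks $0,\dots,j$. So
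$$\mathbb E(q_j/q_l)^s\le Ce^{s\epsilon'(l-j)}.$$
Also $q_0\ge\Gamma_0^{-1}$. Invariance of $V$ gives
$$W_l=\pi W_l+S_{0,l}\pi'W_0+\sum_{j=1}^lS_{j,l}\,\pi'H_j\,\pi W_{j-1}.$$
Therefore
$$\frac{\|W_l\|}{q_l}\le1+\|S_{0,l}|_V\|\,\Gamma_0^2\,\frac{q_0}{q_l}+\sum_{j=1}^l\|S_{j,l}|_V\|\,\Gamma_j\,\frac{q_{j-1}}{q_l}.$$
Use Hölder's inequality, subadditivity of $u\mapsto u^s$, and $\epsilon'<\chi$. They give $\sup_l\mathbb E(\|W_l\|/q_l)^s<\infty$. Since $\|W_j\|/\|W_L\|\le(\|W_j\|/q_j)(q_j/q_L)$, we obtain
$$\mathbb E\big(\|W_j\|/\|W_L\|\big)^s\le Ce^{s\epsilon'(L-j)}\qquad(j\le L).\tag{11}$$

*Step 3: return to ordinary time.* Define
$$\Xi_L=\max_{0\le j\le l\le L}e^{-2\epsilon'(L-j)}\max\big\{\Gamma_j,\ \|S_{j,l}\|,\ \|W_j\|/\|W_L\|\big\}.$$
Bounding the maximum by a sum, (9)–(11) give $\sup_L\mathbb E\,\Xi_L^s<\infty$.

If $i\le k\le n$ lie in blocks $j\le l\le L$, then
$$\|\hat J_{i,k}\|\le\Gamma_l\|S_{j,l}\|\Gamma_j,\qquad \frac{\|\hat J_{0,i}\|}{\|\hat J_{0,n}\|}\le\Gamma_j\Gamma_L\frac{\|W_j\|}{\|W_L\|},\qquad L-j\le n-i .$$
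Hence $R_n\le\Xi_L^3$. It follows that $\sum_{n\le N}R_n^{s/6}\le\sum_{L\le N}\ell_L\,\Xi_L^{s/2}$. Cauchy–Schwarz finishes the proof. ∎

From now on, take $\epsilon=\alpha\lambda/4$.

**Lemma 9.** For every noise sequence, $n\ge1$, $u\ge1$, $z\in M$ and $r<1/4$,
$$m\{x:\ R_n(x,\omega)\le u,\ X_n(x)\in B(z,r)\}\le Cr\,u^{3/\alpha}.$$

*Proof.* Fix $x$ with $R_n\le u$, and take the products $J_{i,k}$ along its orbit. For a small constant $c_1$, put
$$\rho=c_1u^{-3/\alpha},\qquad r_x=\rho/\|J_{0,n}\|,\qquad b_i=ue^{-(\lambda-\epsilon)(n-i)}\|J_{0,n}\|.$$
Then $\|J_{0,i}\|\le b_i$. The case $i=0$ gives $r_x\le\rho u\le c_1$. We claim that
$$\|DX_k(x')-J_{0,k}\|\le\frac{b_k}{2u}\qquad\text{for }x'\in B(x,r_x),\ 0\le k\le n.\tag{12}$$

This is trivial for $k=0$. Suppose it holds at all times $i<k$. Then $\|DX_i\|\le2b_i$ on the ball, so
$$|X_i(x')-X_i(x)|\le2u\rho\, e^{-(\lambda-\epsilon)(n-i)}.$$
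Telescoping gives
$$DX_k(x')-J_{0,k}=\sum_{i<k}J_{i+1,k}\big[Df(X_i(x'))-Df(X_i(x))\big]DX_i(x').$$
Moreover $\|J_{i+1,k}\|\,b_i\le u\,b_k\,e^{2\epsilon(n-i)}$. Since $\alpha(\lambda-\epsilon)>2\epsilon$, the norm of the sum is at most
$$Cu\,b_k(u\rho)^\alpha\sum_{i<k}e^{-[\alpha(\lambda-\epsilon)-2\epsilon](n-i)}\le Cc_1^\alpha\, b_k/u .$$
For small $c_1$ this proves (12).

At $k=n$, (12) says that $\|DX_n-J_{0,n}\|\le\frac12\|J_{0,n}\|$ on $B(x,r_x)$. The lifted image of this ball has diameter at most $3\rho<1/2$, so it meets at most one lift of $B(z,r)$.

Choose unit vectors $w,w'$ with $J_{0,n}w=\|J_{0,n}\|w'$. On every chord of the ball parallel to $w$, the $w'$-coordinate of the lifted map has derivative at least $\frac12\|J_{0,n}\|$. So the chord meets $X_n^{-1}B(z,r)$ in length at most $4r/\|J_{0,n}\|=4rr_x/\rho$. By Fubini's theorem,
$$m\big(B(x,r_x)\cap X_n^{-1}B(z,r)\big)\le C(r/\rho)\,m(B(x,r_x)).$$
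By Vitali's lemma, $\{R_n\le u\}$ is covered by countably many such balls for which the balls $B(x,r_x/5)$ are disjoint. Summing proves the lemma. ∎

**The two-point estimate.** Let $\nu\le C\mu$. Apply Lemma 9 with $z=X_j(y)$ and integrate over $y$ and the noise. This gives
$$\mathbb P(|X_j-Y_j|<r)\le Cru^{3/\alpha}+C(\mu\times\mathbb P)(R_j>u).$$
Take $u=r^{-\alpha/6}$ and use Lemma 8. With $4\gamma=\min(1/2,s\alpha/6)$, we get
$$\sum_{j=1}^N\mathbb P(|X_j-Y_j|<r)\le CNr^{4\gamma}\qquad\text{for all }N,\ r.\tag{13}$$

Now let $\nu=\mu_\omega$. Since $f$ is continuous, the sample measures are equivariant. So each pair $(X_j,Y_j)$ has law $\mathbb E[\mu_\omega\times\mu_\omega]$. This law is the weak limit of the two-point laws started from $\mu\times\mu$. The set $\{|x-y|<r\}$ is open, so the portmanteau theorem and (13) bound its measure by $Cr^{4\gamma}$. Thus (13) holds for $\nu=\mu_\omega$ too.

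**Almost sure convergence.** The difference $X_j-Y_j=f(X_{j-1})-f(Y_{j-1})$ does not depend on $\omega_j$. Hence, for $A=B(\zeta,r)$,
$$c_T(A)\le Gm(A)\sum_{j\le n}\mathbb P(|X_j-Y_j|<2r)\le Cr^{4\gamma}.\tag{14}$$
Let $r_l=l^{-1/\gamma}$, $A_l=B(\zeta,r_l)$ and $p_l=\mu(A_l)$. By (1) and (14), $\|\mathcal E(A_l,\Phi)\|_{L^2}=O(l^{-2})$. Chebyshev's inequality and Borel–Cantelli give $\mathcal E(A_l,\Phi)=O(1/l)$ almost surely.

For intermediate radii $r_{l+1}\le r\le r_l$,
$$\nu(N_{B(\zeta,r)}\ne N_{A_l})\le\sum_{1\le j\le T/p_{l+1}}\nu_j(A_l\setminus A_{l+1})+\sum_{i=1}^k\ \sum_{t_i/p_l<j\le t_i/p_{l+1}}\nu_j(A_l).$$
The right side does not depend on $r$. Regularity of $\zeta$ and $\mu\le Gm$ give $p_l-p_{l+1}\le Cp_l/l$.

By (3), and (14) with horizon $2T$, each of these $k+1$ sums is within $O(l^{-2})$ in $L^2$ of a constant that is $O(1/l)$. Borel–Cantelli makes the right side $O(1/l)$ almost surely. Since $1/l=O(r^\gamma)$, Theorem 4(a) follows. ∎

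## 7. Proof of Theorem 5

By Theorems 3 and 4, it remains to treat the case where $\lambda=0$ and $f$ is not an isometry. By Theorem 2(a), it suffices to show that $\liminf_{r\to0}c_T(B(\zeta,r))>0$.

Put $\kappa_l=-\log|H_l|$ for $l\ge1$. These variables are i.i.d., centred and square integrable.

**Step 1: $\kappa_1$ is not almost surely zero.** Suppose it is. Then $\big|\log|J_{0,N}|\big|\le2\max_{l\le N}\log\Gamma_l$, which has $L^2$ norm $O(\log N)$ by (9).

Let $\varphi=\log|f'|$. By (I), $\varphi\in L^2(m)$, so $P\varphi$ is bounded. Also $\mu(\varphi)=\lambda=0$. Lemma 6 gives a bounded $v$ with $v-Pv=P\varphi$.

The variables $\varphi(X_j)+v(X_j)-v(X_{j-1})$ are stationary martingale differences. Their partial sums have $L^2$ norm $O(\log N)$, so they vanish. Thus, for almost every $x$,
$$\varphi+v=v(x)\quad\text{almost everywhere on }f(x)+B(w_0,2a).$$
These arcs overlap for nearby points $x$. Hence $v$ is locally almost everywhere constant, and so almost everywhere constant. It follows that $\varphi(X_1)=0$ almost surely. Thus $|f'|\equiv1$ and $f$ is an isometry, a contradiction.

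**Step 2: a recursion for the distance.** Let $Z_t=|X_t-Y_t|$ and $U_l=-\log Z_{\sigma_l}\in(0,\infty]$. Since $Z_t$ does not depend on $\omega_t$, the variable $U_{l-1}$ is determined by $y$ and blocks $0,\dots,l-1$. It is therefore independent of block $l$.

Let $K$ be the Hölder constant of $f'$, and let $\Lambda=\max(2,\|f'\|_\infty)$. For $t$ in block $l\ge1$,
$$Z_{t+1}\le Z_t\big(|f'(X_t)|+KZ_t^\alpha\big)\le Z_t\,|f'(X_t)|\,\big(1+K\Gamma_l\Lambda^{\ell_l}e^{-\alpha U_{l-1}}\big).$$
Using $\log(1+z)\le z^s/s$ for $0<s\le1$, we get
$$U_l\ge U_{l-1}+\kappa_l-e^{-s\alpha U_{l-1}}\Theta_l,\qquad \Theta_l=s^{-1}\ell_l\big(K\Gamma_l\Lambda^{\ell_l}\big)^s.\tag{15}$$
Fix $s$ so small that $\Theta_l\in L^2$.

**Step 3: intermediate distances are rare.** Write $b(u)=\kappa_1-e^{-s\alpha u}\Theta_1$. By Step 1, $\mathbb P(\kappa_1>0)>0$. So there are $c_2>0$ and $u_0\ge1$ such that, for all $u\ge u_0$,
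$$\mathbb E\min(b(u)_+,1)^2\ge2c_2,\qquad 2(u-u_0)e^{-s\alpha u}\,\mathbb E\Theta_1\le c_2 .$$

Let $h=N^{1/4}$ and $I=[u_0,u_0+h-1]$. Define a nondecreasing $C^1$ function $\phi$ by the following rules:

- $\phi=0$ on $(-\infty,u_0]$;
- $\phi''=2$ on the next interval of length $h$;
- $\phi''=-2/h$ on the following interval of length $h^2$;
- $\phi$ is constant afterwards, including at $+\infty$.

Then $\phi\le2h^3=o(N)$ and $0\le\phi'(u)\le2(u-u_0)_+$. Taylor's formula gives
$$\phi(u+b)-\phi(u)\ge\phi'(u)b-b^2/h+1_I(u)\min(b_+,1)^2 .$$
Together with (15), this yields
$$\mathbb E\big[\phi(U_l)-\phi(U_{l-1})\mid U_{l-1}=u\big]\ge c_2\,1_I(u)-o(1),$$
uniformly in $u$ as $N\to\infty$. Indeed, for $u<u_0$ or $u=\infty$ the left side is nonnegative. For $u\in I$ the bound follows from the choice of $u_0$. To the right of $I$, the factor $(u-u_0)e^{-s\alpha u}$ is uniformly $o(1)$.

Summing over $1\le l\le N$ gives
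$$\sum_{l<N}\mathbb P(U_l\in I)=o(N).\tag{16}$$

**Step 4: very small distances are frequent.** Partition the circle into $L$ arcs of length at most $e^{-u_0}$. Let $\mathcal C_1,\dots,\mathcal C_L$ be their $f$-preimages inside $\mathcal C$. By Cauchy–Schwarz, for each $t\ge1$,
$$\mathbb P\big(t\text{ is a regeneration time},\ Z_t\le e^{-u_0}\big)\ge\delta\,\mathbb E\sum_i\nu_{t-1}(\mathcal C_i)^2\ge\delta\mu(\mathcal C)^2/L .$$
The regeneration times up to $N$ are among $\sigma_0,\dots,\sigma_{N-1}$. Sum over $t\le N$ and subtract (16). For large $N$ we obtain
$$\sum_{t=1}^N\mathbb P\big(Z_t\le e^{-N^{1/4}}\big)\ge cN.\tag{17}$$

**Step 5: close orbits hit together.** Let $A=B(\zeta,r)$ and $A'=B(\zeta,r/2)$. By (2) and $\mu\ge c_0m$, there is $n_0$, independent of $r$, such that for all $x$
$$\sum_{j=1}^{n_0}P^j(x,A')\ge n_0\mu(A')-Cm(A')\ge m(A').$$

Take $N=n-n_0\asymp1/r$. For small $r$ we have $\Lambda^{n_0}e^{-N^{1/4}}<r/2$. So if $Z_t\le e^{-N^{1/4}}$ and $X_{t+j}\in A'$ with $1\le j\le n_0$, then both $X_{t+j}$ and $Y_{t+j}$ lie in $A$. The Markov property and (17) give
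$$n_0\,c_T(A)\ge m(A')\sum_{t=1}^N\mathbb P\big(Z_t\le e^{-N^{1/4}}\big)\ge c'>0.\qquad∎$$
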